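\documentclass[preprint,12pt]{elsarticle}
\biboptions{numbers,sort&compress}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
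\begin{frontmatter}
\title{Torsion primes of elliptic curves over finite extensions of split-prime $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $K$ be an imaginary quadratic field, $\pp$ a split prime of $K$ above an odd prime $p$, and $K_\infty$ the $\Z_p$-extension of $K$ unramified outside $\pp$. We prove Merel's theorem on torsion primes over $K_\infty$, in every degree, apart from an explicit sparse set of primes. Namely, if $\ell$ is large in terms of $K$, $p$ and $d$, and the $p$-part of $\ell-1$ is at most $\ell^{1/4}$, then no elliptic curve over an extension of $K_\infty$ of degree at most $d$ has a point of order $\ell$. In particular, only $O(X^{3/4})$ primes up to $X$ occur as torsion orders over the $\pp$-power division field of a CM elliptic curve over any number field. The proof combines Beilinson--Flach elements with a Hecke relation modulo $p$ forced by wild ramification.
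\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $K$ be an imaginary quadratic field, $p$ an odd prime that splits in $K$, and $\pp$ a prime above $p$. Denote by $K_\infty$ the unique $\Z_p$-extension of $K$ unramified outside $\pp$. We ask which primes occur as orders of points on elliptic curves defined over finite extensions of $K_\infty$. Merel's theorem \cite{Merel} gives a bound at each finite layer, but that bound grows with the layer, and the $j$-invariant of the curve may have arbitrarily large degree.

Write $K_n$ for the layer of degree $p^n$ over $K$, and put $\Gamma_n=\Gal(K_n/K)$. Let $p^s$ be the index of the inertia group of $\pp$ in $\Gal(K_\infty/K)$. For $n>s$, a character of $\Gamma_n$ of order $p^n$ has conductor $\pp^{n-s+1}$, of norm
\[
 q_n=p^{n-s+1}.
\]
We write $(a)_p$ for the largest power of $p$ dividing $a$.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there is a constant $C=C(K,p,d)$ with the following property. Let $\ell>C$ be a prime such that
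\begin{equation}\label{eq:condition}
 (\ell-1)_p\leq\ell^{1/4}.
\end{equation}
If $[L:K_\infty]\leq d$, then no elliptic curve over $L$ has an $L$-rational point of order $\ell$.
\end{theorem}

The extension $L/K$ need not be Galois, and there is no hypothesis on the class number of $K$ or on the reduction of the curve. The theorem applies to the division towers studied by Coates and Wiles \cite{CoatesWiles}, over an arbitrary base field.

\begin{corollary}\label{cor:CW}
Let $F$ be a number field containing $K$, and let $A/F$ be an elliptic curve with complex multiplication by $\OO_K$. Let $\Sigma$ be the set of primes that occur as the order of a rational point on some elliptic curve over $F(A[\pp^\infty])$. Then
\[
 \#\{\ell\in\Sigma:\ell\leq X\}=O(X^{3/4}),
\]
and for each $k$, all but finitely many $\ell\in\Sigma$ satisfy $\ell\equiv1\pmod{p^k}$.
\end{corollary}

These results fall short of a bound for all torsion primes: we do not exclude the primes that violate \eqref{eq:condition}. Section~\ref{sec:questions} explains where the condition is needed.

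For a newform $f$ of weight two and a character $\chi$ of $\Gamma_n$, let $L(f,\chi)$ be the central value of the $L$-function of $f$ over $K$ twisted by $\chi$. A point of order $\ell$ gives a divisor of degree at most $d$ on $X_1(\ell)$, rational over some minimal layer $K_n$. If $n>s$, we show that one Hecke operator of bounded degree vanishes modulo a prime above $p$ on all $f$ with $L(f,\chi)\neq0$. For $q_n\ll\ell^{7/5}$, an integral form of this relation is contradicted by the coefficients of a product of two forms of weight one. For larger $q_n$, we use the trace formula and the following estimate.

\begin{theorem}\label{thm:nonvanishing}
Let $\ell$ be prime and suppose $q_n\geq\ell^{7/5}$, with $n>s$. There are at most $O_{K,p,\eps}(\ell^{3/5+\eps})$ characters $\psi$ modulo $\ell$ for which some newform $f$ of weight two, level $\ell$ and nebentypus $\psi$ satisfies $L(f,\chi)=0$ for every character $\chi$ of $\Gamma_n$ of order $p^n$.
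\end{theorem}

\paragraph{Relation to earlier work}
The classifications of torsion over $\Z_p$-extensions by Chou, Daniels, Krijan and Najman \cite{CDKN} and by Gu\v{z}vi\'c and Krijan \cite{GK} concern curves defined over $\Q$. Thorne \cite{Thorne} controls the points of particular modular curves over all cyclotomic $\Z_p$-extensions of $\Q$. Merel \cite{MerelCyc} uses twisted $L$-values and Kato's theorem to study modular curves over $\Q(\mu_\ell)$. We know of no published result that excludes a prime $\ell$ for all curves over an arbitrary finite extension of $K_\infty$. Reduction to the cusps and independence of Hecke operators modulo $p$ are the method of Mazur \cite{Mazur}, Kamienny \cite{Kamienny}, Merel \cite{Merel} and Parent \cite{Parent}.

\paragraph{Sources of the other tools}
The implication from $L$-values to Mordell--Weil groups comes from the work of Bertolini--Darmon--Rotger \cite{BDR}, Kings--Loeffler--Zerbes \cite{KLZ} and Loeffler--Zerbes \cite{LZ}. Products of weight one forms were related to nonvanishing central values by Borisov and Gunnells \cite{BG}; we lower their level with $U_p$, as in Hida's Rankin method \cite{Hida}. Averaging over conjugate characters is due to Rohrlich \cite{Rohrlich}. Kwon--Sun \cite{KwonSun} and Xu \cite{Xu} apply it to split-prime twists of a fixed form. To make the average uniform in the level, we use a large sieve of the type introduced by Duke and Kowalski \cite{DK}, sharpened by Huxley's reflection argument \cite{Huxley}.

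\section{Modular preliminaries and a Hecke relation}\label{sec:relation}

Let $-D$ be the discriminant of $K$ and $\eta$ its quadratic character. Fix embeddings of $\overline\Q$ into $\CC$ and $\CC_p$, the second inducing $\pp$. The words \emph{integral} and \emph{unit} refer to $\CC_p$, and $\mm$ is the maximal ideal of its ring of integers. Implied constants may depend on $K,p,d$ and on $\eps>0$, whose value may change from line to line. The prime $\ell$ is always sufficiently large in terms of these data. Put $e(z)=\exp(2\pi iz)$.

Let $n>s$, let $q=q_n$, and let $\chi$ be a character of $\Gamma_n$ of order $p^n$. The series $\theta_\chi=\sum_\fa\chi(\fa)e(\Nm\fa\,z)$ is a cuspidal newform of weight one and level $Dq$. Its nebentypus
\[
 \omega(a)=\eta(a)\chi(a\OO_K)
\]
is odd and primitive modulo $Dq$. For a newform $f$ of weight two, level $\ell$ and nebentypus $\psi_f$, the number $L(f,\chi)$ is the value at $v=1$ of
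\begin{equation}\label{eq:rankin}
 L(f,\theta_\chi,v)=L(\omega\psi_f,2v-1)\sum_{m\geq1}a_m(f)a_m(\theta_\chi)m^{-v}.
\end{equation}

We use the model of $X_1(\ell)$ over $\Z[1/\ell]$ that classifies embeddings of $\mu_\ell$ into elliptic curves; see \cite[\S\S9 and 12]{DI}. For a subgroup $H\subset\F_\ell^\times$ containing $-1$, put $X_H=X_1(\ell)/H$ and $\Delta_H=\F_\ell^\times/H$, and let $J_H$ be the Jacobian of $X_H$. The cusps $\dia\lambda\infty$, for $\lambda\in\Delta_H$, are rational and remain distinct modulo $p$. We call their residue discs in $X_H(\CC_p)$ the \emph{cuspidal discs}. The Tate parameter $\qq$, transported by $\dia\lambda$, identifies each of them over $\Q_p$ with the open unit disc. The operators $T_m$ and $\dia\lambda$ act on $J_H$ over $\Q$, normalized so that their pullbacks on differentials are the usual operators on cusp forms.

\begin{lemma}[Reduction to the cusps]\label{lem:cusps}
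Let $[L:K_\infty]\leq d$, and let $P\in E(L)$ have order $\ell$. Let $x\in X_1(\ell)(L)$ be given by $E/\dia P$ and the embedding of $\mu_\ell\simeq E[\ell]/\dia P$. Then every conjugate of $x$ over $K$ lies in a cuspidal disc.
\end{lemma}
\begin{proof}
Take a number field between $K$ and $L$ over which $E$ and $P$ are defined. Its residue fields above $\pp$ have at most $p^{dp^s}$ elements. At such a prime, the identity component of the special fibre of the N\'eron model has fewer than $\ell$ rational points. Hence $P$ has order $\ell$ in the component group, and $E$ has split multiplicative reduction. In the Tate uniformization, $\dia P$ is generated by an $\ell$-th root $\qq'$ of the period. Thus $E/\dia P$ is the Tate curve with period $\qq'$, and the image of $E[\ell]$ is its canonical subgroup $\mu_\ell$.
\end{proof}

Let $J_H(K_n)^{f,\chi}$ be the subspace of $J_H(K_n)\otimes\overline\Q$ on which the Hecke and diamond operators act as on $f$, and $\Gamma_n$ acts by $\chi$.

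\begin{lemma}[Analytic rank zero]\label{lem:BF}
There is a sign $\iota\in\{\pm1\}$, depending only on our normalizations, with the following property. If $f$ is a newform on $X_H$, if $\chi$ has order $p^n$ with $n>s$, and if $L(f,\chi)\neq0$, then $J_H(K_n)^{f,\chi^\iota}=0$.
\end{lemma}
\begin{proof}
We use the following case of \cite[Theorem~8.2.1]{LZ}. Let $f,g$ be newforms of weights two and one, and let $r\geq5$ be a prime not dividing their levels. Put $W=M(f)\otimes M(g)(1)$, where $M(\cdot)$ is the cohomological Galois representation at a prime above $r$. Suppose that:
\begin{enumerate}
\item[(a)] each of the two Hecke polynomials at $r$ has distinct roots;
\item[(b)] no product of a root for $f$ and a root for $g$ equals $1$ or $r$;
\item[(c)] some $\tau\in G_{\Q(\mu_{r^\infty})}$ satisfies $\dim W/(\tau-1)W=1$.
\end{enumerate}
Then $L(f,g,1)\neq0$ implies $H^1_{\mathrm f}(\Q,W)=0$. The remaining hypothesis in \cite{LZ}, on the stabilization of $f$, is met by choosing the unit root when $f$ is ordinary.

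Take $g=\theta_{\chi^{\pm1}}$ and a large prime $r$ inert in $K$. Then (a) holds for $g$ because $a_r(g)=0$, and for $f$ by \cite{CE}. The products in (b) have absolute value $\sqrt r$.

A newform of weight two and prime level is not CM. For large $r$, its Galois image therefore contains a conjugate of $\mathrm{SL}_2(\Z_r)$ \cite{Ribet}. This group is perfect, so some $\tau_1\in G_{K^{\mathrm{ab}}}$ acts on $M(f)$ by a nontrivial unipotent matrix. Since $\chi$ is ramified at $\pp$ and unramified at $\overline\pp$, an inertia element $\tau_0$ above $p$ acts on $M(g)$ with eigenvalues $1$ and $\zeta\neq1$. It acts trivially on $M(f)$ and on $\mu_{r^\infty}$. Thus $\tau=\tau_0\tau_1$ satisfies (c).

The $f$-eigenspace of the Tate module of $J_H$ is $M(f)(1)$ or $M(\bar f)(1)$, according to the normalization. Kummer theory and Shapiro's lemma embed $J_H(K_n)^{f,\chi}$ in $H^1_{\mathrm f}(\Q,W)$ for the corresponding pair among $(f,\theta_{\chi^{\pm1}})$ and $(\bar f,\theta_{\chi^{\pm1}})$. Since $L(\bar f,\bar\chi)=\overline{L(f,\chi)}$, the lemma follows.
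\end{proof}

We call a formal sum
\[
 t=\sum_{\lambda\in\Delta_H}\ \sum_{m\leq d}t_{\lambda,m}\dia\lambda T_m,
 \qquad t_{\lambda,m}\in\{0,1,\dots,p-1\},
\]
\emph{short} if it is nonzero and involves at most $dp^s$ values of $\lambda$. Put $t_{\lambda,m}=0$ for $m>d$, and write $t(f)$ for the eigenvalue of $t$ on a newform $f$.

\begin{proposition}[The Hecke relation]\label{prop:relation}
Let $\DD$ be an effective divisor of degree at most $d$ on $X_H$, defined over $K_n$ but not over $K_{n-1}$, where $n>s$. Suppose that all its conjugates over $K$ are supported in the cuspidal discs. Then there is a short $t$ with the following property. For every $\chi$ of order $p^n$, there are $y_{\lambda,m}\in\Z_p[\mu_{p^n}]$, tending to zero as $m\to\infty$, such that $y_{\lambda,m}\equiv t_{\lambda,m}\pmod\mm$ and
\begin{equation}\label{eq:relation}
 \sum_{\lambda,m}y_{\lambda,m}\psi_f(\lambda)a_m(f)=0
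\end{equation}
for every newform $f$ on $X_H$ with $L(f,\chi)\neq0$.
\end{proposition}
\begin{proof}
Let $\OO$ be the product of the completions of $\OO_{K_n}$ at the primes above $\pp$, of which there are at most $p^s$. Let $\rr$ be its radical, and let $\sigma$ generate $\Gal(K_n/K_{n-1})$. Each factor of $\OO$ lies in $\Q_p^{\mathrm{ur}}(\mu_{q_n})$, and $\sigma$ lifts to an inertia element of order $p$ of this field. Hence $\sigma z\equiv z\pmod{\zeta_p-1}$ for $z\in\OO$. The ramification index of $\OO$ is a power of the odd prime $p$, so $1/(p-1)$ is not in its value group. On each factor we obtain
\begin{equation}\label{eq:wild}
 \operatorname{v}_p(\sigma z-z)>\frac1{p-1}.
\end{equation}

At each prime above $\pp$, let $\qq_1,\qq_2,\dots$ be the parameters of the points of $\DD$ in the disc of $\dia\lambda\infty$, with multiplicity. The products $\prod_i(1-\qq_iZ)$ form a polynomial $P_\lambda\in1+Z\rr[Z]$ of degree at most $d$. At most $dp^s$ of the $P_\lambda$ differ from $1$. Let $S_{\lambda,m}\in\OO$ be given by the power sums $\sum_i\qq_i^m$, and put
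\[
 c_{\lambda,m}=\frac{\sigma S_{\lambda,m}-S_{\lambda,m}}m,
 \qquad\text{so that}\qquad
 \sum_{m\geq1}c_{\lambda,m}Z^m=\log\frac{P_\lambda}{\sigma P_\lambda}.
\]
These coefficients tend to zero. Since $\sigma\DD\neq\DD$, there is a largest $k$ such that $\sigma P_\lambda\equiv P_\lambda\pmod{\rr^k}$ for every $\lambda$. By \eqref{eq:wild}, the linear term of the logarithm dominates, and
\begin{equation}\label{eq:leading}
 \sum_{m\geq1}c_{\lambda,m}Z^m\equiv P_\lambda-\sigma P_\lambda\pmod{\rr^{k+1}}.
\end{equation}

The $c_{\lambda,m}$ lie in the kernel of $1+\sigma+\dots+\sigma^{p-1}$ on $\OO$. By the normal basis theorem, this kernel is free of rank one over the discrete valuation ring
\[
 \Lambda=\Z_p[\Gamma_n]/(1+\sigma+\dots+\sigma^{p-1})\simeq\Z_p[\mu_{p^n}].
\]
Let $\beta$ generate the submodule spanned by the $c_{\lambda,m}$, and write $c_{\lambda,m}=\tilde y_{\lambda,m}\beta$ with $\tilde y_{\lambda,m}\in\Lambda$. Let $t_{\lambda,m}$ represent the residue of $\tilde y_{\lambda,m}$ in $\F_p$. At least one of these residues is nonzero. The ideal $\rr^{k+1}$ is $\Gamma_n$-stable, so \eqref{eq:leading} shows that $\beta\notin\rr^{k+1}$. If $\tilde y_{\lambda,m}$ is a unit, it follows that $c_{\lambda,m}\notin\rr^{k+1}$. Then \eqref{eq:leading} gives $m\leq d$ and $P_\lambda\neq1$. Thus $t$ is short.

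The abelian logarithm attached to a newform $f$ is a $\Gamma_n$-equivariant map
\[
 \log_f:J_H(K_n)\otimes\CC_p\longrightarrow\OO\otimes_{\Z_p}\CC_p,
\]
and it factors through the projection to the $f$-eigenspace. Integrating the differential $f\,d\qq/\qq$ term by term in the cuspidal discs gives
\[
 \log_f[\sigma\DD-\DD]=\sum_{\lambda,m}c_{\lambda,m}\otimes\psi_f(\lambda)a_m(f).
\]
If $L(f,\chi)\neq0$, the $\chi^\iota$-component of this element vanishes by Lemma~\ref{lem:BF}. The $\chi^\iota$-component of $\beta$ is nonzero. Hence \eqref{eq:relation} holds with $y_{\lambda,m}=\chi^\iota(\tilde y_{\lambda,m})$.
\end{proof}

\section{Layers of small conductor}\label{sec:small}

In this section $H=\{\pm1\}$ and $\Delta=\Delta_H$. Condition \eqref{eq:condition} is not used. Let $\varrho(k)$ be the number of ideals of $\OO_K$ of norm $k$ that are prime to $\pp$.

\subsection{Products of forms of weight one}

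\begin{lemma}\label{lem:products}
Under the hypotheses of Proposition~\ref{prop:relation}, there are integers $w_{\lambda,m}$, for $\lambda\in\Delta$ and $m\geq1$, with the following properties. They are not all divisible by $p$, and they vanish outside a set of $O(1)$ pairs, each with $m=O(1)$. For every $b\in\F_\ell^\times$ and every positive multiple $N$ of $q_n$ prime to $\ell$,
\begin{equation}\label{eq:divisor-relation}
 \sum_{\lambda,m}w_{\lambda,m}
 \sum_{\substack{\ell k+cu=mN\\ c\equiv\pm\lambda b\ (\ell),\ p\nmid c}}\varrho(k)\eta(c)\equiv0\pmod p,
\end{equation}
where $k,c,u$ run over positive integers.
\end{lemma}
\begin{proof}
Fix $\chi$ of order $p^n$ and put $q=q_n$. Let $V$ be the span of the newforms $f$ of level $\ell$ with $L(f,\chi)\neq0$, and let $R$ be the product of the primes dividing $Dp$.

\emph{The forms.} For an even character $\psi$ modulo $\ell$, put
\[
 \mathcal E_\psi=\tfrac12L(\omega\psi,0)+\sum_{c,u\geq1}\omega\psi(c)e(cuz)
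 \in M_1(\Gamma_0(\ell Dq),\omega\psi).
\]
For $b\in\F_\ell^\times$, define
\[
 E_b=\frac2{\ell-1}\sum_\psi\bar\psi(b)\mathcal E_\psi
 =a_0(E_b)+\sum_{\substack{c,u\geq1\\c\equiv\pm b\ (\ell)}}\omega(c)e(cuz).
\]
The constant term is $-\frac12\sum_c\omega(c)\bigl(c/(\ell Dq)-\frac12\bigr)$, summed over $0<c<\ell Dq$ with $c\equiv\pm b\pmod\ell$. Write $c=c_0+j\ell q$ with $0\leq j<D$. Since $\sum_j\omega(c_0+j\ell q)=0$, the terms with a given $c_0$ contribute $-\frac1{2D}\sum_jj\,\omega(c_0+j\ell q)$. Thus $E_b$ is integral.

The product $F_b(z)=\theta_{\bar\chi}(\ell z)E_b(z)$ is an integral cusp form of weight two on $\Gamma_1(\ell)\cap\Gamma_0(Dq)$, and $\dia\lambda F_b=F_{b/\lambda}$. The nonzero values of $\chi$ are congruent to $1$ modulo $\mm$. For $\ell\nmid N$ we therefore have
\begin{equation}\label{eq:coefficients}
 a_N(F_b)\equiv\sum_{\substack{\ell k+cu=N\\c\equiv\pm b\ (\ell),\ p\nmid c}}\varrho(k)\eta(c)\pmod\mm.
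\end{equation}

\emph{Their components of level $\ell$.} Suppose $\psi\neq1$. Then $\omega\psi$ is primitive, so $\mathcal E_\psi$ is a nonzero multiple of the weight one Eisenstein series attached to the cusp $\infty$ of $\Gamma_0(\ell Dq)$ \cite[\S7.2]{Miyake}. Let $f$ be a newform of level $\ell$, and let $\delta\mid Dq$. The Petersson product of $f(\delta z)$ with $\theta_{\bar\chi}(\ell z)\mathcal E_\psi(z)$ vanishes unless $\psi_f=\psi$. In that case, Rankin's unfolding \cite[\S2]{Shimura} shows that it is a multiple of the value at $v=1$ of
\[
 L(\omega\psi,2v-1)\sum_{k\geq1}\frac{a_{\ell k}(f)a_{\delta k}(\theta_\chi)}{(\ell\delta k)^v}
 =\frac{a_\ell(f)a_\delta(\theta_\chi)}{(\ell\delta)^v}L(f,\theta_\chi,v).
\]
So the product vanishes whenever $L(f,\chi)=0$.

Choose a generator $\lambda_1$ of $\Delta$ and put
\[
 \Phi_b=U_{Dq/p}\,(\dia{\lambda_1}-1)\prod_{r\mid R}(U_r^2-\dia r)\,F_b,
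\]
the product being over primes. This form is integral. The factor $U_{Dq/p}$ lowers the level to $\Gamma_1(\ell)\cap\Gamma_0(R)$. The second factor removes the trivial nebentypus, and $U_r^2-\dia r$ kills the forms that are new at $r$. All these operators preserve the orthogonal decomposition into eigenspaces for the Hecke operators away from $\ell R$. Hence $\Phi_b$ lies in the span of the forms $f(\delta z)$ with $f\in V$ and $\delta\mid R$.

\emph{Removing $p$ from the level.} Let $V'$ be the span of the $f(\delta z)$ with $f\in V$ and $\delta\mid R/p$. Write $\Phi_b(z)=A(z)+B(pz)$ with $A,B\in V'$. Both $A$ and $B$ are integral. Otherwise, rescaling and reducing would give a nonzero cusp form modulo $p$, of weight two and level prime to $p$, whose expansion is a series in $e(pz)$. By Katz \cite{Katz}, such a form is a power of the Hasse invariant times the $p$-th power of a form of positive weight. This is impossible because $p>2$.

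It follows that $G_b=T_pA+B$ is an integral form in $V'$. Since $U_pA=T_pA-p(\dia pA)(pz)$, it satisfies
\begin{equation}\label{eq:G}
 G_b\equiv U_p\Phi_b\pmod p.
\end{equation}
Here we use that diamond operators preserve integrality at levels prime to $p$. Note also that $\dia\lambda G_b=G_{b/\lambda}$.

\emph{Applying the relation.} Let $\widetilde T_m$ act on $V'$ by $f(\delta z)\mapsto(T_mf)(\delta z)$. For a prime $r\nmid D$, this is the usual operator $T_r$. For $r\mid D$, we have
\[
 \widetilde T_{r^j}=\sum_{i=0}^jr^i\dia r^iU_r^{j-2i}.
\]
The operator $U_r$ preserves the lattice of integral forms in $V'$. Its determinant is a power of $r$ times a root of unity, hence a unit, so $U_r^{-1}$ preserves this lattice too. Therefore every $\widetilde T_m$ does.

By \eqref{eq:relation}, the operator $\sum y_{\lambda,m}\dia\lambda\widetilde T_m$ kills $V'$. Consequently
\begin{equation}\label{eq:tG}
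 \sum_{\lambda,m}t_{\lambda,m}\dia\lambda\widetilde T_mG_b\equiv0\pmod\mm.
\end{equation}
For $m\leq d$ and $d!\mid M$, the formulas above give
\[
 a_M(\widetilde T_mG_b)=\sum_{h\mid m}h\,a_{mM/h^2}(\dia hG_b).
\]
Define $w_{\lambda,m}$ by the following identity in the group ring $\Z[\Delta\times\Q_{>0}]$:
\begin{multline*}
 \sum_{\lambda,m}w_{\lambda,m}[\lambda^{-1},m]
 =[1,d!D]\,([\lambda_1,1]-1)\prod_{r\mid R}([1,r^2]-[r,1])\\
 \times\sum_{\lambda,m}t_{\lambda,m}\sum_{h\mid m}h\,[\lambda h,m/h^2].
\end{multline*}
There are $O(1)$ terms, and their second coordinates are bounded positive integers. Taking the coefficient of index $d!N/q$ in \eqref{eq:tG}, and using \eqref{eq:G}, gives $\sum w_{\lambda,m}a_{mN}(F_{\lambda b})\equiv0\pmod\mm$. By \eqref{eq:coefficients}, this is \eqref{eq:divisor-relation}.

Finally, let $m_1$ be the largest $m$ occurring in $t$. The terms with the largest second coordinate give
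\[
 ([\lambda_1]-1)\sum_\lambda t_{\lambda,m_1}[\lambda].
\]
This is nonzero modulo $p$, since a nonzero element of $\F_p[\Delta]$ supported on a proper subset is not translation invariant.
\end{proof}

\subsection{An isolated solution}

\begin{lemma}\label{lem:isolated}
Fix $A\geq1$, and let $\ell$ be large in terms of $A$. Let $m_0\leq A$ be a positive integer, let $q\leq A\ell^{7/5}$ be a power of $p$, and let $\mathcal N\subset\F_\ell^\times$ have at most $A$ elements. There is a multiple $N$ of $q$ and a representation
\[
 m_0N=\ell k+cu,\qquad 0<c,u<\ell,\qquad\gcd(c,Dp)=1,
\]
in which $k\neq p$ is a prime split in $K$, with the following property. If $m\leq m_0$, $k'$, $c'$ and $u'$ are positive integers such that
\[
 mN=\ell k'+c'u',\qquad c'\equiv\nu c\pmod\ell\ \text{ for some }\nu\in\mathcal N,
\]
then $(m,k',c',u')=(m_0,k,c,u)$.
\end{lemma}
\begin{proof}
Put
\[
 \kappa=\tfrac1{200},\quad X=\ell^{1-6\kappa},\quad Y=X^2/\ell,\quad Z=X\ell^{2\kappa},\quad Q=m_0q.
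\]
Let $\mathcal N'$ consist of the residues $\nu$ and $m/(m_0\nu)$, for $\nu\in\mathcal N$ and $m\leq m_0$. For $\nu\in\mathcal N'$, consider the lattice $\{(c,c')\in\Z^2:c'\equiv\nu c\pmod\ell\}$, which has determinant $\ell$. Let $(b_\nu,a_\nu)$ be a shortest nonzero vector in the supremum norm.

If this vector has length at least $\ell^{3\kappa}$, the number of lattice points in $[-Z,Z]^2$ is
\[
 O(1+Z\ell^{-3\kappa}+Z^2/\ell)=O(X\ell^{-\kappa}).
\]
Let $\mathcal B\subset[1,X]$ consist of the first coordinates of these points, for all such $\nu$, together with the integers below $X\ell^{-\kappa}$. Then $|\mathcal B|\ll X\ell^{-\kappa}$.

If the vector is shorter, every lattice point in $[-Z,Z]^2$ is an integer multiple of it, because $2Z\ell^{3\kappa}<\ell$. Let $B$ be the product of $Dpm_0$ and the nonzero integers $|b_\nu|$ for these $\nu$. Put $\mathcal C=\{1\leq c\leq X:\gcd(c,B)=1\}$. By construction, for $c\in\mathcal C\setminus\mathcal B$ and $\nu\in\mathcal N'$,
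\begin{equation}\label{eq:multiple}
 0<c'\leq Z,\quad c'\equiv\nu c\pmod\ell\qquad\Longrightarrow\qquad c\mid c'.
\end{equation}

Let $\mathcal K$ be the set of split primes $k\leq Y$ not dividing $pm_0$. Since $B\leq\ell^{O(1)}$, we have $|\mathcal C|\gg X\ell^{-\eps}$, and also $|\mathcal K|\gg Y\ell^{-\eps}$. We count the triples $(c,u,k)\in\mathcal C^2\times\mathcal K$ with $cu\equiv-\ell k\pmod Q$ by means of the Dirichlet characters $\xi$ modulo $Q$. For every $T\geq1$, the fourth moment bound of Cochrane and Shi \cite{CS} gives
\begin{equation}\label{eq:fourth}
 \frac1{\varphi(Q)}\sum_{\xi\neq\xi_0}\Bigl|\sum_{c\leq T}\xi(c)\Bigr|^4\ll T^2Q^\eps.
\end{equation}
By M\"obius inversion, the corresponding moment for $\mathcal C$ is $O(X^2\ell^\eps)$. Apply H\"older's inequality with exponents $4,4,2$, using orthogonality for the sum over $\mathcal K$. The number of triples is
\[
 \frac{|\mathcal C|^2|\mathcal K|}{\varphi(Q)}+O\bigl(\ell^\eps X(Y+Y^2/Q)^{1/2}\bigr).
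\]
To bound the number with $c\in\mathcal B$, let $u\leq X$ and $k\leq Y$ run over all integers prime to $Q$, and apply \eqref{eq:fourth} to these two variables. This gives
\[
 O\bigl(\ell^{\eps-\kappa}X^2Y/Q+\ell^\eps(XY)^{1/2}(X+X^2/Q)^{1/2}\bigr),
\]
and the same bound holds for $u\in\mathcal B$. Relative to the main term, all these errors are
\[
 \ll\ell^\eps\Bigl(\ell^{-\kappa}+\frac Q{X\sqrt Y}+\sqrt{\frac Q{XY}}\Bigr)=o(1),
\]
since $Q\ll\ell^{1.4}$, $X\sqrt Y=\ell^{1.44}$ and $XY=\ell^{1.91}$. Choose a triple with $c,u\notin\mathcal B$, and put $N=(\ell k+cu)/m_0$.

Let $(m,k',c',u')$ be as in the statement. Then $m_0c'u'\equiv mcu\pmod\ell$, so $u'\equiv\nu'u$ for some $\nu'\in\mathcal N'$. By \eqref{eq:multiple}, both $c'$ and $u'$ are at least $X\ell^{-\kappa}$. Since $c'u'<m_0N\leq2X^2$, both are at most $2X\ell^\kappa\leq Z$. A second use of \eqref{eq:multiple} gives $c'=ac$ and $u'=a'u$, with positive integers satisfying $aa'\leq2\ell^{2\kappa}$. The congruence $m_0aa'\equiv m\pmod\ell$ is then an equality. Hence $a=a'=1$ and $m=m_0$, and so $k'=k$.
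\end{proof}

\begin{proposition}\label{prop:small}
Fix $A\geq1$. For $\ell$ large in terms of $A$, no divisor on $X_1(\ell)$ satisfies the hypotheses of Proposition~\ref{prop:relation} with $q_n\leq A\ell^{7/5}$.
\end{proposition}
\begin{proof}
Suppose such a divisor exists, and take $w$ from Lemma~\ref{lem:products}. Choose $(\lambda_0,m_0)$ with $p\nmid w_{\lambda_0,m_0}$ and $m_0$ maximal. After enlarging $A$, apply Lemma~\ref{lem:isolated} to the set $\mathcal N$ of residues $\pm\lambda/\lambda_0$, where $\lambda$ occurs in $w$. Since $m_0N\equiv cu\pmod\ell$, the resulting $N$ is prime to $\ell$. For $b=c/\lambda_0$, only one term of \eqref{eq:divisor-relation} survives modulo $p$. It equals $2\eta(c)w_{\lambda_0,m_0}$, which is prime to $p$. This is a contradiction.
\end{proof}

\section{Layers of large conductor}\label{sec:large}

\subsection{Unit eigenvalues}

In this subsection $\ell$ satisfies \eqref{eq:condition}, and $H$ is generated by $-1$ and the Sylow $p$-subgroup of $\F_\ell^\times$. Thus $|H|\leq2\ell^{1/4}$, and $\Delta_H$ has order prime to $p$.

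\begin{lemma}\label{lem:units}
Let $t$ be short. For $\gg\ell^{5/8}/(\log\ell)^2$ characters $\psi$ of $\Delta_H$, there is a newform $f$ of nebentypus $\psi$ such that $t(f)$ is a unit.
\end{lemma}
\begin{proof}
Let $\psi$ be even and nontrivial, and let $N<\ell/4$ be a nonsquare. The Eichler--Selberg formula \cite[Theorem~2.2]{SvdV} for $S_2(\Gamma_0(\ell),\psi)$ reads
\begin{equation}\label{eq:trace}
 \Tr T_N=-\frac12\sum_{x^2<4N}\mathsf H(4N-x^2)\sum_{\alpha}\psi(\alpha)
 -\sum_{\delta\mid N}\min(\delta,N/\delta)\psi(\delta).
\end{equation}
Here $\mathsf H$ is the Hurwitz class number, and $\alpha$ runs over the roots of $\alpha^2-x\alpha+N$ in $\F_\ell$.

Put $Z=\ell^{1/8}(\log\ell)^2$, and let $n_1,n_2\asymp Z$ be distinct primes. Applying \eqref{eq:trace} to each $N=mn_1n_2$ and collecting terms, we get
\begin{equation}\label{eq:Theta}
 \sum_{\psi_f=\psi}t(f)a_{n_1n_2}(f)=\sum_{a\in\Delta_H}\Theta(a)\psi(a)
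\end{equation}
for every nontrivial character $\psi$ of $\Delta_H$. The function $\Theta:\Delta_H\to\Q$ does not depend on $\psi$, and it has $O(Z)$ nonzero values. By Fourier inversion, the differences $\Theta(a)-\Theta(a')$ are integral. Since $\Theta$ vanishes somewhere, it is integral.

Choose $(\lambda_0,m_0)$ with $t_{\lambda_0,m_0}\neq0$ and $m_0$ maximal. We shall choose $n_1,n_2$ so that $\Theta(\lambda_0n_1)$ is a unit. The divisors $\delta=hn_1$ with $h\mid m$ contribute
\begin{equation}\label{eq:hyperbolic}
 -\sum_{\lambda,m}\ \sum_{\substack{h\mid m\\ \lambda h=\lambda_0\text{ in }\Delta_H}}
 t_{\lambda,m}\min(hn_1,mn_2/h)
\end{equation}
to this value. Fix $a_0\not\equiv0,m_0\pmod p$, and require $n_1\equiv a_0$ and $n_2\equiv1\pmod p$. If $m_0<n_1/n_2<m_0+1$, every minimum in \eqref{eq:hyperbolic} equals $mn_2/h$. If $m_0-\frac12<n_1/n_2<m_0$, the same is true except when $(m,h)=(m_0,1)$, where the minimum is $n_1$. In each of these two ranges, \eqref{eq:hyperbolic} is constant modulo $p$, and the two constants differ by the unit $t_{\lambda_0,m_0}(a_0-m_0)$. Choose a range in which the constant is nonzero. With $Z\leq n_2\leq2Z$, it contains
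\[
 \gg Z^2/(\log\ell)^2=\ell^{1/4}(\log\ell)^2
\]
pairs. We claim that other terms of \eqref{eq:trace} contribute to $\Theta(\lambda_0n_1)$ for only $O(\ell^{1/4})$ pairs.

A divisor $\delta=h$ or $\delta=hn_1n_2$ contributes only if $n_1$ or $n_2$ lies in one of $O(1)$ cosets of $H$. Products of three primes of size $O(Z)$ are less than $\ell$, so each coset contains $O(|H|^{1/3})$ such primes. This accounts for $O(\ell^{1/12}Z)$ pairs. A divisor $\delta=hn_2$ contributes only if $n_1/n_2$ takes one of $O(|H|)$ values modulo $\ell$, and each value determines at most one pair.

A root $\alpha$ contributes only if $\alpha\equiv\nu n_1$ for one of $O(|H|)$ residues $\nu$. In that case
\[
 x\equiv\nu n_1+m\nu^{-1}n_2\pmod\ell,\qquad x^2<4mn_1n_2.
\]
Fix $\nu$ and $m$. Suppose that two distinct pairs occur, in triples $(x,n_1,n_2)$ and $(x',n_1',n_2')$. Put
\[
 w=n_1n_2'-n_1'n_2\neq0,\qquad u=xn_2'-x'n_2,\qquad v=x'n_1-xn_1'.
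\]
Then $u\equiv\nu w$ and $v\equiv m\nu^{-1}w$, so $uv\equiv mw^2\pmod\ell$. Both sides are $O(Z^4)$, and hence they are equal. Since $wx=un_1+vn_2$, we obtain
\[
 w^2(x^2-4mn_1n_2)=(un_1-vn_2)^2\geq0,
\]
a contradiction. Thus the roots account for $O(|H|)$ pairs, which proves the claim.

For a remaining pair, $\Theta$ is nonzero modulo $p$. Its translates span a space of dimension at least $|\Delta_H|/|\operatorname{supp}\Theta|$ over $\overline\F_p$: one can keep choosing a translate whose support contains a new point until the group is covered. Since $p\nmid|\Delta_H|$, this dimension is the number of characters at which the Fourier transform of $\Theta$ is a unit. So \eqref{eq:Theta} is a unit for $\gg\ell^{3/4}/Z$ characters $\psi$. For each of them, some $t(f)$ is a unit.
\end{proof}

\subsection{A large sieve for distinct nebentypus characters}

For a newform $f$ of weight two and level $\ell$, put
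\[
 u_f(k,m)=\psi_f(k)\,a_m(f)/\sqrt m\qquad(k,m\geq1).
\]
Then $u_f(k,m)\ll m^\eps$, and the Hecke relations give
\begin{equation}\label{eq:hecke}
 u_f(k_1,m_1)u_f(k_2,m_2)=\sum_{h\mid(m_1,m_2)}u_f(k_1k_2h,\,m_1m_2/h^2).
\end{equation}
Let $\mathcal F$ be a set of $R$ such newforms whose nebentypus characters are nontrivial and pairwise distinct. Let $\Omega(M)$ be the least constant such that
\[
 \sum_{f\in\mathcal F}\Bigl|\sum_{k^2m\leq M}\beta(k,m)u_f(k,m)\Bigr|^2\leq\Omega(M)\sum_{k,m}|\beta(k,m)|^2
\]
for all complex coefficients $\beta$.

\begin{lemma}\label{lem:sieve}
We have $\Omega(\ell^{2+\eps})\ll\ell^{O(\eps)}\bigl(\ell^2+R^{3/4}\ell^{3/2}+R\ell^{11/8}\bigr)$.
\end{lemma}
\begin{proof}
By duality and positivity, $\Omega(M)\ll\max_f\sum_{g\in\mathcal F}|C(f,g)|$, where
\[
 C(f,g)=\sum_{k,m}u_f(k,m)\overline{u_g(k,m)}\exp(-k^2m/M).
\]
The diagonal terms are $O(M^{1+\eps})$.

Let $f\neq g$. At $\ell$, the local parameter of each form is the sum of an unramified character and a character of conductor $\ell$. Since $\psi_f\neq\psi_g$, exactly three of the four characters in the parameter of $f\times\bar g$ are ramified. Therefore
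\[
 \sum_{k,m}u_f(k,m)\overline{u_g(k,m)}(k^2m)^{-v}
\]
is the Rankin--Selberg $L$-function, including its factor at $\ell$. It is entire, with conductor $\ell^3$ and gamma factor $(2\pi)^{-2v}\Gamma(v)\Gamma(v+1)$ \cite{Li}. Its trivial zeros cancel the poles of $\Gamma(v)$. Mellin inversion and the functional equation give
\[
 |C(f,g)|=M\ell^{-3/2}|S(f,g)|,\qquad
 S(f,g)=\sum_{k,m}\overline{u_f(k,m)}u_g(k,m)W\Bigl(\frac{k^2mM}{\ell^3}\Bigr),
\]
where
\[
 W(y)=\frac1{2\pi i}\int_{(2)}(2\pi)^{2-4v}\frac{\Gamma(v)\Gamma(v+1)}{\Gamma(2-v)}y^{-v}\,dv.
\]
Moving the contour shows that $W(y)\ll_ay^{-a}$ for every $a>0$. Taking $a=1+\eps$ gives $C(f,g)\ll\ell^{3/2+3\eps}$ for $M\geq1$. In particular,
\begin{equation}\label{eq:first-sieve}
 \Omega(\ell^2)\ll\ell^\eps(\ell^2+R\ell^{3/2}).
\end{equation}

Now take $M=\ell^{2+\eps}$ and fix $f$. Up to a negligible error, $S(f,g)$ is a sum over $k^2m\leq\ell$ with weights $O(\ell^\eps)$. By \eqref{eq:hecke}, its square is a linear combination of the $u_g(k,m)$ with $k^2m\leq\ell^2$. The coefficients are $O(\ell^{O(\eps)})$ and independent of $g$. Hence \eqref{eq:first-sieve} gives
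\[
 \sum_{g\neq f}|S(f,g)|^4\ll\ell^{O(\eps)}(\ell^4+R\ell^{7/2}).
\]
H\"older's inequality now yields
\[
 \sum_{g\neq f}|C(f,g)|\ll\ell^{1/2+O(\eps)}R^{3/4}\bigl(\ell+R^{1/4}\ell^{7/8}\bigr),
\]
as required.
\end{proof}

\subsection{Averaging over a layer}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
We may assume that $\ell$ is large. For each nontrivial $\psi$ counted in the theorem, choose one form whose twists all vanish. This gives a set $\mathcal F$ as above, and we must bound its size $R$.

Put $q=q_n$, and let $\mathbb E$ denote the average over the characters $\chi$ of $\Gamma_n$ of order $p^n$. For $\gamma\in\Gamma_n$, we have $\mathbb E\chi(\gamma)=0$ unless $\gamma^p=1$. The function \eqref{eq:rankin} has conductor $(\ell Dq)^2$. Put $M_1=q^{2-\eps}$ and $M_2=(\ell D)^2q^\eps$. The approximate functional equation \cite[Theorem~5.3]{IK} gives
\begin{equation}\label{eq:AFE}
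 L(f,\chi)=\Sigma(M_1)+w(f,\chi)\overline{\Sigma(M_2)},
\end{equation}
where $w(f,\chi)$ is the root number and
\[
 \Sigma(M)=\sum_{k,\fa}\frac{\eta(k)\chi(k\fa)u_f(k,\Nm\fa)}{\sqrt{k^2\Nm\fa}}\,
 W_0\Bigl(\frac{k^2\Nm\fa}M\Bigr).
\]
Here $W_0$ is a fixed real function that is bounded, tends to $1$ at $0$, and decays faster than any power at infinity.

Only ideals $\fb=k\fa$ whose Artin symbol has order dividing $p$ contribute to $\mathbb E\,\Sigma(M_1)$. They lie in a subgroup of bounded order $h$ of the ray class group modulo $\pp^{n-s+1}$. Nonzero elements of this modulus have absolute value at least $\sqrt q$. Hence each ray class contains $O(1+y/q)$ ideals of norm at most $y$. Moreover, if $\fb\neq\OO_K$, then $\fb^h$ has a generator congruent to $1$ and different from $1$, so $\Nm\fb\gg q^{1/h}$. Bounding the coefficient of $\fb$ by $O(\Nm\fb^{-1/2+\eps/8})$, we obtain, uniformly in $f$,
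\begin{equation}\label{eq:first-sum}
 \mathbb E\,\Sigma(M_1)=W_0(1/M_1)+O\bigl(q^{-1/(4h)}+M_1^{1/2+\eps/8}/q\bigr)=1+o(1).
\end{equation}

We compute the root number as a product of local factors over $K$. The base change of $f$ has conductor $\ell\OO_K$, and $\chi$ is ramified only at $\pp$. The formula for unramified twists of local constants gives
\[
 w(f,\chi)=w_f\,\chi(\gamma_0)\,\frac1q\Bigl(\sum_{x\in(\Z/q\Z)^\times}\chi([x])e(x/q)\Bigr)^2.
\]
Here $w_f$ has absolute value $1$ and is independent of $\chi$, while $\gamma_0\in\Gamma_n$ depends only on $\ell$ and $n$. The map $x\mapsto[x]\in\Gamma_n$ comes from local reciprocity and has kernel of order $p-1$. For every $\gamma\in\Gamma_n$, it follows that
\begin{equation}\label{eq:root-average}
 w_f^{-1}\,\mathbb E\bigl(w(f,\chi)\chi(\gamma)\bigr)
 =\frac1q\sum_z\mathbb E\chi(\gamma\gamma_0[z])\sum_{xy\equiv z}e\Bigl(\frac{x+y}q\Bigr)\ll q^{-1/2}.
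\end{equation}
Indeed, at most $p(p-1)$ units $z$ contribute, and each inner Kloosterman sum is at most $2\sqrt q$ in absolute value.

If $q>\ell^3$, then \eqref{eq:root-average} bounds the average of the second term of \eqref{eq:AFE} by $O(q^{-1/2}M_2^{1/2+\eps})=o(1)$. In this case $\mathcal F$ is empty.

Suppose $q\leq\ell^3$. Up to a negligible error, that average is
\[
 w_f\sum_{k^2m\leq\ell^{2+O(\eps)}}\overline{\beta(k,m)u_f(k,m)},
\]
where $\beta$ is independent of $f$ and $\sum|\beta(k,m)|^2\ll\ell^{O(\eps)}/q$. For $f\in\mathcal F$, equations \eqref{eq:AFE} and \eqref{eq:first-sum} show that it has absolute value at least $1/2$. Lemma~\ref{lem:sieve} and the inequality $q\geq\ell^{7/5}$ give
\[
 R\ll\ell^{O(\eps)}\bigl(\ell^{3/5}+R^{3/4}\ell^{1/10}+R\ell^{-1/40}\bigr).
\]
For small $\eps$, this implies $R\ll\ell^{3/5+O(\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
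Suppose that $E/L$ has a point $P$ of order $\ell$, where $\ell$ is large and satisfies \eqref{eq:condition}. Let $x\in X_1(\ell)(L)$ be the point of Lemma~\ref{lem:cusps}. Take $H$ as in Lemma~\ref{lem:units}, and let $x'$ be the image of $x$ on $X_H$. Let $\DD$ and $\DD'$ be the sums of the distinct conjugates of $x$ and $x'$ over $K_\infty$. These divisors have degree at most $d$, and their conjugates over $K$ are supported in the cuspidal discs. Let $K_n$ and $K_{n'}$ be their respective fields of definition over $K$.

Suppose that $n'>s$ and $q_{n'}\geq\ell^{7/5}$. Apply Proposition~\ref{prop:relation} to $\DD'$, and let $t$ be the resulting short element. Since $5/8>3/5$, Lemma~\ref{lem:units} and Theorem~\ref{thm:nonvanishing} provide a newform $f$ on $X_H$ and a character $\chi$ of order $p^{n'}$ such that $t(f)$ is a unit and $L(f,\chi)\neq0$. This contradicts \eqref{eq:relation} modulo $\mm$. Hence $p^{n'}\ll\ell^{7/5}$.

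Let $I\subset G_K$ be the inertia group determined by our embedding into $\CC_p$. The stabilizer $I'$ of $x'$ in $I$ has index at most $dp^{n'}$. The group $I$ preserves the cuspidal disc containing $x$, and the map $X_1(\ell)\to X_H$ is injective on that disc. Thus $I'$ fixes $x$, and therefore fixes $\DD$. The image of $I'$ in $\Gal(K_\infty/K)$ has index at most $dp^{n'+s}$, so $p^n\ll\ell^{7/5}$.

Proposition~\ref{prop:small} now forces $n\leq s$. Consequently $x$ has degree at most $2dp^s$ over $\Q$. Since $Y_1(\ell)$ is a fine moduli space, $x$ is represented by an elliptic curve over $\Q(x)$ containing $\mu_\ell$. The quotient by $\mu_\ell$ has a rational point of order $\ell$. Merel's theorem \cite{Merel} bounds such a prime in terms of $[\Q(x):\Q]$, and hence in terms of $K,p,d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CW}]
By the theory of complex multiplication, $F(A[\pp^\infty])$ contains the ray class fields of $K$ of $\pp$-power conductor, and hence contains $K_\infty$. Its Galois group over $F$ embeds in $\Z_p^\times$, so it is a finite extension of $K_\infty$. By Theorem~\ref{thm:main}, all but finitely many $\ell\in\Sigma$ satisfy $(\ell-1)_p>\ell^{1/4}$. This gives the congruence assertion. Such primes in $[Y,2Y]$ are congruent to $1$ modulo the least power of $p$ exceeding $Y^{1/4}$, so there are $O(Y^{3/4})$ of them. Summing over dyadic intervals completes the proof.
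\end{proof}

\section{Further questions}\label{sec:questions}

We expect Theorem~\ref{thm:main} to hold without \eqref{eq:condition}. The condition enters only through Lemma~\ref{lem:units}. Characters of $p$-power order are trivial modulo $\mm$, so they cannot separate the terms of the trace formula. When $\ell-1$ is nearly a power of $p$, one is led to ask whether a short Hecke operator can be nilpotent on $S_2(\Gamma_0(\ell),\F_p)$ for arbitrarily large $\ell$. We have not ruled this out.

We have considered only points of prime order, and only odd $p$. No bound for the whole torsion group can hold without an exception for CM curves, as the curve $A$ in Corollary~\ref{cor:CW} shows.

The averaging argument also uses that $K_\infty/K$ ramifies at a single prime of degree one. If both primes above $p$ ramify, the conductor of a character of order $p^n$ has norm of size $p^{2n}$, while the character has fewer than $p^n$ conjugates. The estimates of Section~\ref{sec:large} do not reach this case.

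\begin{thebibliography}{99}

\bibitem{BDR} M. Bertolini, H. Darmon, V. Rotger, Beilinson--Flach elements and Euler systems II: the Birch--Swinnerton-Dyer conjecture for Hasse--Weil--Artin $L$-series, J. Algebraic Geom. 24 (2015) 569--604.

\bibitem{BG} L. Borisov, P. Gunnells, Toric modular forms and nonvanishing of $L$-functions, J. Reine Angew. Math. 539 (2001) 149--165.

\bibitem{CDKN} M. Chou, H. B. Daniels, I. Krijan, F. Najman, Torsion groups of elliptic curves over the $\Z_p$-extensions of $\Q$, New York J. Math. 27 (2021) 99--123.

\bibitem{CoatesWiles} J. Coates, A. Wiles, On the conjecture of Birch and Swinnerton-Dyer, Invent. Math. 39 (1977) 223--251.

\bibitem{CS} T. Cochrane, S. Shi, The congruence $x_1x_2\equiv x_3x_4\pmod m$ and mean values of character sums, J. Number Theory 130 (2010) 767--785.

\bibitem{CE} R. Coleman, B. Edixhoven, On the semi-simplicity of the $U_p$-operator on modular forms, Math. Ann. 310 (1998) 119--127.

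\bibitem{DI} F. Diamond, J. Im, Modular forms and modular curves, in: Seminar on Fermat's Last Theorem, CMS Conf. Proc. 17, Amer. Math. Soc., 1995, pp. 39--133.

\bibitem{DK} W. Duke, E. Kowalski, A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations, Invent. Math. 139 (2000) 1--39.

\bibitem{GK} T. Gu\v{z}vi\'c, I. Krijan, Torsion groups of elliptic curves over some infinite abelian extensions of $\Q$, arXiv:2003.08308.

\bibitem{Hida} H. Hida, A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms I, Invent. Math. 79 (1985) 159--195.

\bibitem{Huxley} M. N. Huxley, Large values of Dirichlet polynomials, Acta Arith. 24 (1973) 329--346.

\bibitem{IK} H. Iwaniec, E. Kowalski, Analytic Number Theory, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Kamienny} S. Kamienny, Torsion points on elliptic curves and $q$-coefficients of modular forms, Invent. Math. 109 (1992) 221--229.

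\bibitem{Katz} N. M. Katz, A result on modular forms in characteristic $p$, in: Modular Functions of One Variable V, Lecture Notes in Math. 601, Springer, 1977, pp. 53--61.

\bibitem{KLZ} G. Kings, D. Loeffler, S. L. Zerbes, Rankin--Eisenstein classes and explicit reciprocity laws, Camb. J. Math. 5 (2017) 1--122.

\bibitem{KwonSun} J. Kwon, H.-S. Sun, Non-vanishing of special $L$-values of cusp forms on $\mathrm{GL}(2)$ with totally split prime power twists, arXiv:1811.10976.

\bibitem{Li} W.-C. W. Li, $L$-series of Rankin type and their functional equations, Math. Ann. 244 (1979) 135--166.

\bibitem{LZ} D. Loeffler, S. L. Zerbes, Rankin--Eisenstein classes in Coleman families, Res. Math. Sci. 3 (2016), Paper No. 29.

\bibitem{Mazur} B. Mazur, Rational isogenies of prime degree, Invent. Math. 44 (1978) 129--162.

\bibitem{Merel} L. Merel, Bornes pour la torsion des courbes elliptiques sur les corps de nombres, Invent. Math. 124 (1996) 437--449.

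\bibitem{MerelCyc} L. Merel, Sur la nature non-cyclotomique des points d'ordre premier des courbes elliptiques, Duke Math. J. 110 (2001) 81--119.

\bibitem{Miyake} T. Miyake, Modular Forms, Springer, 1989.

\bibitem{Parent} P. Parent, Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres, J. Reine Angew. Math. 506 (1999) 85--116.

\bibitem{Ribet} K. A. Ribet, On $l$-adic representations attached to modular forms II, Glasgow Math. J. 27 (1985) 185--194.

\bibitem{Rohrlich} D. E. Rohrlich, On $L$-functions of elliptic curves and cyclotomic towers, Invent. Math. 75 (1984) 409--423.

\bibitem{SvdV} R. Schoof, M. van der Vlugt, Hecke operators and the weight distributions of certain codes, J. Combin. Theory Ser. A 57 (1991) 163--186.

\bibitem{Shimura} G. Shimura, The special values of the zeta functions associated with cusp forms, Comm. Pure Appl. Math. 29 (1976) 783--804.

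\bibitem{Thorne} J. A. Thorne, Elliptic curves over $\Q_\infty$ are modular, J. Eur. Math. Soc. 21 (2019) 1943--1948.

\bibitem{Xu} R. Xu, Nonvanishing of special $L$-values of cusp forms on $\mathrm{GL}(2)$ with totally split prime power twists: without the class number hypothesis, arXiv:2610.03976.

\end{thebibliography}
\end{document}
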